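\documentclass[a4paper,11pt,twoside,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Sg}{\mathfrak S}
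\newcommand{\bN}{\mathbf N}
\newcommand{\bd}{\mathbf d}
\newcommand{\gh}{\widehat g}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{The Bateman--Horn conjecture through ratios of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lee deduced the Twin Prime Conjecture from a Ratios Conjecture, and Gou, Wang and Xu did the same for all four of Landau's problems. We treat polynomials of arbitrary degree. Under GRH, a Ratios Conjecture with square-root error for Hecke characters of conductor one implies the Bateman--Horn Conjecture and Chowla's Conjecture for every system of polynomials, with error $O(X^{1/2+\varepsilon})$. In degree at least three this Ratios Conjecture requires a term that the usual recipe discards. We determine the term, prove that it converges, and establish it unconditionally when the denominator lies to the right of the critical strip. Under RH, we also deduce the prime $k$-tuples conjecture from the unmodified recipe for the Riemann zeta function, averaged over $k-1$ shifts, in a range where that recipe predicts no main term.
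\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1962 Bateman and Horn~\cite{BH} proposed an asymptotic formula for the number of integers $n\le X$ at which given polynomials are simultaneously prime. Their conjecture is the quantitative form of Schinzel's Hypothesis~H~\cite{SchSi}, and it contains the prime $k$-tuples conjecture of Hardy and Littlewood~\cite{HL}. It is known only for a single linear polynomial. Two of its simplest open cases, $n(n+2)$ and $n^2+1$, are among Landau's problems.

Conrey and Keating~\cite{CK} studied the relation between prime pairs and the Ratios Conjecture of Conrey--Farmer--Zirnbauer~\cite{CFZ}. Lee~\cite{Lee} recently showed that the Ratios Conjecture for $\zeta$ implies the Twin Prime Conjecture. Gou, Wang and Xu~\cite{GWX} then obtained all four of Landau's problems, with power savings, from Ratios Conjectures for three families.

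The arguments for $n(n+2)$ and $n^2+1$ depend on the total degree being two. In that case the dual term of the ratios recipe survives the family average, and it carries the singular series. A polynomial of degree $d\ge3$ takes only about $Y^{1/d}$ values up to $Y$, far fewer than the error term allowed by GRH. Moreover, the root numbers in the corresponding family oscillate, so the recipe discards the dual term.

In this paper we remove the restriction on the degree in two ways. The first restores the discarded term and applies to all polynomials. The second avoids that term and applies to prime tuples. We begin with the two hypotheses, and then state their consequences and what we can prove unconditionally.

Throughout, $f_1,\dots,f_r$ are distinct nonconstant irreducible elements of $\Z[x]$ with positive leading coefficients, and $f=f_1\cdots f_r$ has degree at least two. If $\nu(p)$ is the number of roots of $f$ modulo $p$, put
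\begin{equation}\label{eq:singular}
 \Sg(f)=\prod_p\Bigl(1-\frac{\nu(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-r},
\end{equation}
with the primes taken in increasing order. This is positive unless $f$ has a fixed prime divisor.

\subsection{Ratios Conjectures}

Let $K=K_1\times\dots\times K_r$ be a product of number fields, with degrees $\bd=(d_1,\dots,d_r)$ and total degree $d\ge2$. Write $\OO$ for its ring of integers. An ideal $\fn$ is a tuple of nonzero ideals $\fn_i$. We put $\bN\fn=(N\fn_1,\dots,N\fn_r)$ and $N\fn=\prod_iN\fn_i$, and we write $y^s=\prod_iy_i^{s_i}$ for $y\in(0,\infty)^r$ and $s\in\C^r$. Let
\[
 K_\R=K\otimes\R,\qquad V=\{y\in K_\R:\Tr y=0\},\qquad\text{so that}\quad K_\R=\R\oplus V.
\]

Our family $\XX_K$ consists of Hecke's Gr\"ossencharaktere~\cite{Hecke} of conductor one that are trivial on $\R^\times$. These are the unitary characters $\chi$ of the group of fractional ideals such that $\chi((\alpha))=\chi_\infty(\alpha)$ for a continuous character $\chi_\infty$ of $K_\R^\times/\R^\times$. Define $\tau_\chi\in V$ by $\chi_\infty(\exp y)=e(\Tr\tau_\chi y)$, and put
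\[
 L(s,\chi)=\sum_{\fn}\chi(\fn)\bN\fn^{-s}=\prod_iL(s_i,\chi_i).
\]
For $K=\Q(i)$ these are the angular $L$-functions in~\cite{GWX}. For $K=\Q^k$ they are the products $\prod_j\zeta(s_j+it_j)$ with $t_1+\dots+t_k=0$, where $t=-2\pi\tau_\chi$. The case $k=2$ is the family used by Lee.

For $g\in C_c^\infty(V)$ put $\gh(y)=\int_Vg(\tau)e(\Tr\tau y)\dd\tau$, using the self-dual measure. Call $g$ \emph{admissible} if it is supported in $V\cap K_\R^\times$, and $\gh$ vanishes on $V\cap K'_\R$ for every proper $\Q$-subalgebra $K'\subset K$. The first condition excludes characters whose conductor drops. The second removes the diagonal terms that come from subalgebras. It includes $\gh(0)=0$, and for $d=2$ it says nothing more. The family average is
\[
 \av{F}=T^{1-d}\int_{\XX_K}g(\tau_\chi/T)F(\chi)\dd\chi,
\]
with the Haar measure normalized in Section~\ref{sec:orth}. If $K$ is a field, this is a sum over about $T^{d-1}$ characters, each of analytic conductor about $T^d$.

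For a fractional ideal $\fc$, let $Q(\fc)$ be the positive generator of $\fc\cap\Q$, and let $\fc_V$ be the projection of $\fc$ to $V$, which is a lattice. Define
\begin{equation}\label{eq:M}
 \Theta_\fc(u)=\frac1{Q(\fc)}\sum_{\beta\in\fc_V}\gh(\beta/u),\qquad
 M_\fc(s)=T^{1-\bd\cdot s}\,\bN\fc^{\,s}\int_0^\infty\Theta_\fc(u)u^{-\bd\cdot s}\dd u.
\end{equation}
We shall prove that $M_\fc(s)$ is the main term of $\av{\chi(\fc)L(s,\chi)}$. Expanding the denominator of a ratio as a Dirichlet series therefore leads to the prediction
\begin{equation}\label{eq:model}
 \mathcal M_\fa(s,z)=\sum_{\fl\subset\OO}\mu(\fl)\,\bN\fl^{-z}M_{\fa\fl}(s).
\end{equation}
This is the passage from mollified moments to ratios that goes back to Farmer~\cite{Farmer}; see also~\cite{CS,Ye}.

\begin{hypothesis}[Ratios of Hecke $L$-functions, $\mathrm{RC}_K(\omega)$]\label{hyp:K}
Let $0<\omega\le1/2$. For every admissible $g$, every fractional ideal $\fa$, and all sufficiently small $\eta,\varepsilon>0$,
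\[
 \av{\chi(\fa)\frac{L(s,\chi)}{L(z,\chi)}}=\mathcal M_\fa(s,z)+O\bigl(T^{-(d-1)\omega+\varepsilon}\bigr),
\]
uniformly for $\Re s_i=\frac12$, $\Re z_i=\frac12+\eta$ and $|\Im s_i|,|\Im z_i|\le T^{1/2}$.
\end{hypothesis}

The value $\omega=1/2$ expresses square-root cancellation over the family. Our second hypothesis concerns only $\zeta$, and has neither a twist nor a main term. For $K=\Q^k$, admissibility means that $g$ is supported away from the hyperplanes $t_j=0$ and that $\gh$ vanishes on the hyperplanes $y_i=y_j$.

\begin{hypothesis}[Ratios of zeta functions, $\mathrm{RC}_\zeta(k)$]\label{hyp:Z}
Let $k\ge2$. For every admissible $g$ and all sufficiently small $\delta,\eta,\varepsilon>0$,
\[
 \int_{t_1+\dots+t_k=0}g(t/T)\prod_{j=1}^k\frac{\zeta(s_j+it_j)}{\zeta(z_j+it_j)}\dd t\ll T^{(k-1)/2+\varepsilon},
\]
uniformly for $\Re s_j=\frac12$, $\Re z_j=\frac12+\eta$, $|\Im s_j|,|\Im z_j|\le T^{1-\delta}$ and $|\Im(s_1+\dots+s_k)|\ge T^{1/2}$.
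\end{hypothesis}

This is what the recipe of~\cite{CFKRS,CFZ} predicts, with a square-root error and in part of the range of shifts proposed by Conrey and Snaith~\cite{CS}. Indeed, the diagonal term is a multiple of $\gh(0)=0$, and every other term contains an oscillating product of gamma factors. For $k=2$ it is a case of the usual Ratios Conjecture.

\subsection{Three conditional results over $\Z$}

By GRH for $\XX_K$ we mean the Riemann Hypothesis for all the factors $L(s_i,\chi_i)$ with $\chi\in\XX_K$. These include the Dedekind zeta functions of the $K_i$.

\begin{theorem}[Bateman--Horn]\label{thm:BH}
Put $K=\Q[x]/(f)$ if $f$ is monic and $K=\Q\times\Q[x]/(f)$ otherwise, and let $d=[K:\Q]$. Assume GRH for $\XX_K$ and $\mathrm{RC}_K(\omega)$. Then for every $\varepsilon>0$,
\[
 \sum_{n\le X}\Lambda(f_1(n))\cdots\Lambda(f_r(n))=\Sg(f)X+O_{f,\varepsilon}\bigl(X^{d/2-(d-1)\omega+\varepsilon}\bigr).
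\]
The same holds when $n$ is restricted to the integers at which every $f_i(n)$ is prime.
\end{theorem}

The error has a power saving as soon as
\begin{equation}\label{eq:threshold}
 \omega>\frac{d-2}{2(d-1)}.
\end{equation}
For $d=2$ any $\omega>0$ will do, and the error $X^{1-\omega+\varepsilon}$ is that of~\cite[Theorems~1.2 and~1.4]{GWX}. Prime triples and primes of the form $n^3+2$ require $\omega>1/4$. For $\omega=1/2$ the error is $O(X^{1/2+\varepsilon})$ in every degree. Thus GRH and $\mathrm{RC}_K(1/2)$ for all $K$ imply the full Bateman--Horn Conjecture, and with it Schinzel's Hypothesis~H.

\begin{theorem}[Chowla]\label{thm:Chowla}
Put $K=\Q\times\Q[x]/(f)$ and $d=[K:\Q]$. Assume GRH for $\XX_K$ and $\mathrm{RC}_K(\omega)$. Then for every $\varepsilon>0$,
\[
 \sum_{n\le X}\mu(f_1(n))\cdots\mu(f_r(n))\ll_{f,\varepsilon}X^{d/2-(d-1)\omega+\varepsilon}.
\]
\end{theorem}

The two-point correlation $\sum\mu(n)\mu(n+h)$ was treated in~\cite[Appendix~B]{GWX} under a separate hypothesis on negative moments.

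\begin{theorem}[Prime tuples]\label{thm:tuples}
Assume RH and $\mathrm{RC}_\zeta(k)$. Let $h_1,\dots,h_k$ be distinct integers and put $f=\prod_j(x+h_j)$. Then for every $\varepsilon>0$,
\[
 \sum_{n\le X}\Lambda(n+h_1)\cdots\Lambda(n+h_k)=\Sg(f)X+O_{f,\varepsilon}\bigl(X^{1-1/(2k+1)+\varepsilon}\bigr).
\]
\end{theorem}

Here the hypothesis is only an upper bound. In contrast with~\cite{Lee,GWX} and Theorem~\ref{thm:BH}, the singular series is not read off from a conjectured main term.

\subsection{Unconditional results}

The next two theorems show that Hypothesis~\ref{hyp:K} is well posed and that its main term is really present. In both, $K$, $\fa$ and the admissible weight $g$ are fixed.

\begin{theorem}[Convergence]\label{thm:conv}
Let $\eta>0$. Uniformly for $\Re s_i=\frac12$ and $\Re z_i\ge\frac12+\eta$, the sum of the absolute values of the terms of~\eqref{eq:model} is $O_\eta(T^{1-d/2})$.
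\end{theorem}

\begin{theorem}[The secondary term]\label{thm:first}
Fix $s$ with $\Re s_i=\frac12$. Uniformly for integral ideals $\fl$ with $N\fl\le T$,
\begin{equation}\label{eq:first}
 \av{\chi(\fa\fl)L(s,\chi)}=M_{\fa\fl}(s)+O_\varepsilon\bigl(T^{-d/2+\varepsilon}N\fl\bigr).
\end{equation}
If also $z$ is fixed, with $\Re z_i=\sigma\in(1,2]$ for all $i$, then
\begin{equation}\label{eq:right}
 \av{\chi(\fa)\frac{L(s,\chi)}{L(z,\chi)}}=\mathcal M_\fa(s,z)+O_\varepsilon\bigl(T^{2-\sigma-d/2+\varepsilon}\bigr).
\end{equation}
For every $K$ there are $g$ and $s$ with $|M_\OO(s)|\asymp T^{1-d/2}$.
\end{theorem}

So the formula of Hypothesis~\ref{hyp:K}, with its square-root error, is true for fixed shifts with $3/2\le\sigma\le2$. By~\eqref{eq:first} it is also true for $\sigma\ge1/2$ if $1/L(z,\chi)$ and~\eqref{eq:model} are both truncated at $N\fl\le T^{1/3}$. For $d\ge3$ the usual recipe gives the main term zero for $\av{L(s,\chi)}$, and the last assertion shows that this prediction fails with a square-root error. Condition~\eqref{eq:threshold} says exactly that the error in Hypothesis~\ref{hyp:K} is smaller than $T^{1-d/2}$ by a power of $T$.

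\subsection{Overview of the paper}

The origin of the secondary term is easiest to see in a finite analogue. Let $q$ be prime and let $\chi$ range over the characters of $(\OO/q)^\times/(\Z/q)^\times$. The root number is essentially the normalized Gauss sum $G(\chi)=q^{-d/2}\sum_y\chi(y)e(\Tr y/q)$. For $\xi$ prime to $q$, orthogonality gives
\[
 \mathbb E_\chi\,G(\chi)\overline{\chi(\xi)}=q^{-d/2}\bigl(q\,\mathbf 1_{q\mid\Tr\xi}-1\bigr).
\]
For $d\ge3$ this tends to zero. On the hyperplane $\Tr\xi=0$, however, it exceeds the square-root bound $q^{(1-d)/2}$ by a factor of about $q^{1/2}$. Formula~\eqref{eq:Poisson} below writes our secondary term as a sum over this hyperplane. Correlations between root numbers and coefficients also underlie murmurations, which Cowan~\cite{Cowan} has related to Ratios Conjectures. For $K=\Q^k$, the finite analogue of our first moment is a wide moment, evaluated by Nordentoft~\cite{Nordentoft}; see also the toroidal families of~\cite{FKM}.

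Section~\ref{sec:factors} proves Theorem~\ref{thm:conv}. The main point is a count of small trace-zero elements with a given denominator. It plays the role of the Fundamental Lemma of Montgomery and Vaughan~\cite{MV}, which applies to $K=\Q^k$. We give a sumset argument that works for every $K$. Section~\ref{sec:first} proves Theorem~\ref{thm:first}.

Averaging over $\XX_K$ confines an element of $K$ of size $T$ to a bounded neighborhood of the real line. The lattice points in this neighborhood lie on parallel lines $n+\theta$. Section~\ref{sec:detector} constructs an admissible weight that keeps one of them, extending the degree-two detectors of~\cite{Lee,GWX}. The treatment of sharp cutoffs follows~\cite[Section~4]{GWX}. Theorems~\ref{thm:BH} and~\ref{thm:Chowla} are deduced in Section~\ref{sec:BH}.

For Theorem~\ref{thm:tuples}, we split $\Lambda$ according to the size of the M\"obius variable, as in the conditional and function-field work on twin primes in~\cite{MurtyVatwani,SawSh}. Short divisors give the singular series. A long divisor has a complementary divisor $m\le X^{1-\delta}$, and we insert the factor $e(\lambda m)=1$ for a suitable integer $\lambda$. This leaves the sum unchanged, but moves its Mellin transform into the range of Hypothesis~\ref{hyp:Z}. Section~\ref{sec:tuples} shows that the cost is a power of $X$ smaller than $X^{1/2}$.

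\subsection{Further remarks}

None of the three prime and M\"obius estimates is unconditional. To our knowledge Hypothesis~\ref{hyp:K} for $d\ge3$ and Hypothesis~\ref{hyp:Z} for $k\ge3$ have not been stated before, and we do not claim that they follow from the Ratios Conjectures for the classical one-parameter families. They are strong: the threshold~\eqref{eq:threshold} tends to $1/2$ with the degree. The evidence in Theorem~\ref{thm:first} does not approach the range $\Re z_i=1/2+\eta$ needed for the full ratio.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, fix a norm $|\cdot|$ on $K_\R$, and let $\fc^\vee$ be the dual of $\fc$ under the trace form. We put $x^{\bd}=(x^{d_1},\dots,x^{d_r})$, and divide vectors coordinatewise. The functions $\Lambda$ and $\mu$ vanish at nonpositive integers. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. Implied constants may depend on $K,\fa,g,f,\eta$ and $\varepsilon$, and $\varepsilon$ is always small. For the standard properties of Hecke $L$-functions see~\cite[Chapter~5]{IK}.

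\section{Ratios Conjectures and arithmetic factors}\label{sec:factors}

\subsection{Orthogonality}\label{sec:orth}

Let $\mathcal C$ be the quotient of $\{\text{fractional ideals}\}\times K_\R^\times$ by the subgroup generated by the elements $((\alpha),\alpha^{-1})$ with $\alpha\in K^\times$ and $(\OO,x)$ with $x\in\R^\times$. Its Pontryagin dual is $\XX_K$. The homomorphism $V\to\mathcal C$ given by $y\mapsto(\OO,\exp y)$ has discrete kernel and open image of finite index. Give $\mathcal C$ the Haar measure that agrees locally with the measure on $V$, and give $\XX_K$ the dual measure.

\begin{lemma}\label{lem:orth}
Uniformly over fractional ideals $\fn$,
\[
 \av{\chi(\fn)}=\sum_\alpha\bigl(\gh(T\beta/x)+O(T^{2\varepsilon-1})\bigr)+O_A(T^{-A}),
\]
where $\alpha=x+\beta$ runs over the generators of $\fn$ with $x>0$, $\beta\in V$ and $0<|\beta|\le T^{\varepsilon-1}x$.
\end{lemma}

\begin{proof}
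Sum $\gh(Ty)$ over the fibers of $V\to\mathcal C$. The resulting function on $\mathcal C$ has Fourier transform $T^{1-d}g(\tau_\chi/T)$. By Fourier inversion, $\av{\chi(\fn)}$ is the sum of $\gh(Ty)$ over those $y\in V$ for which $\alpha=(N\fn)^{1/d}\exp y$ lies in $K$ and generates $\fn$.

These $y$, if there are any, form a coset of a fixed discrete group. Hence the terms with $|y|\gg T^{\varepsilon-1}$ are negligible. For the others, $y$ is the projection of $\log(1+\beta/x)$ to $V$, so $y=\beta/x+O(T^{2\varepsilon-2})$. A term with $\beta=0$ equals $\gh(0)=0$.
\end{proof}

\subsection{Convergence of the main term}

The lattice $\fc_V$ has dual $\fc^\vee\cap V$, and its covolume is proportional to $N\fc/Q(\fc)$. By Poisson summation, there is a constant $c_K>0$ such that
\begin{equation}\label{eq:Poisson}
 \Theta_\fc(u)=c_K\frac{u^{d-1}}{N\fc}\sum_{\xi\in\fc^\vee\cap V}g(u\xi).
\end{equation}
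Every $\xi$ that contributes is invertible, so $u^{-d}\gg|N\xi|\gg1/N\fc$. Thus
\begin{equation}\label{eq:support}
 \Theta_\fc(u)=0\quad\text{unless}\quad u\ll(N\fc)^{1/d}.
\end{equation}
Since $\gh(0)=0$, the function $\Theta_\fc$ also decays rapidly at zero. The integral in~\eqref{eq:M} therefore converges for every $s$.

Fix $\fa$, and let $\beta\in\fa_V$. The elements of $\fa$ that project to $\beta$ form a progression with difference $Q(\fa)$. For integral $\fl$, let $\rho_\beta(\fl)$ be the proportion of them that lie in $\fa\fl$. This is $Q(\fa)/Q(\fa\fl)$ if $\beta\in(\fa\fl)_V$, and zero otherwise. Hence
\begin{equation}\label{eq:rho}
 Q(\fa)\Theta_{\fa\fl}(u)=\sum_{\beta\in\fa_V}\rho_\beta(\fl)\gh(\beta/u),\qquad \rho_\beta(\fl)\ll\frac1{Q(\fl)}.
\end{equation}
For squarefree $\fl$, the integer $Q(\fl)$ is the product of the primes dividing $N\fl$. So for every $\eta>0$,
\begin{equation}\label{eq:Qsum}
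 \sum_\fl\frac{|\mu(\fl)|}{Q(\fl)(N\fl)^{\eta}}\le\prod_p\bigl(1+2^dp^{-1-\eta}\bigr)<\infty.
\end{equation}

Define the \emph{denominator} of $\xi\in K$ to be the ideal $\{a\in\OO:a\xi\in\fa^\vee\}$.

\begin{lemma}\label{lem:count}
Let $\fq$ be squarefree and $u\ge1$. Let $\mathcal R(\fq,u)$ be the set of $\xi\in K\cap V$ with denominator $\fq$ and $u\xi\in\supp g$. This set is empty unless $N\fq\gg u^d$, and
\[
 \#\mathcal R(\fq,u)\ll\frac{N\fq}{Q(\fq)\,u^{d/2}}.
\]
\end{lemma}

\begin{proof}
Suppose that $\xi_0\in\mathcal R=\mathcal R(\fq,u)$, and put $\mathcal L=\fq^{-1}\fa^\vee$. The sublattice $\xi_0\OO$ has index $\asymp u^{-d}N\fq$ in $\mathcal L$, which proves the first assertion. Since $u\xi_0$ lies in a fixed compact subset of $K_\R^\times$, each coset of $\xi_0\OO$ has $O(1)$ points of size $O(1/u)$. Therefore
\begin{equation}\label{eq:ball}
 \#\{\xi\in\mathcal L:|\xi|\ll1/u\}\ll u^{-d}N\fq.
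\end{equation}

Fix $\gamma\in\OO$ with $\Q[\gamma]=K$. Let $p\mid N\fq$ be a prime such that $\fa$ is trivial above $p$ and $\OO_p=\Z_p[\gamma]$. This excludes only a fixed finite set of primes. The $p$-part of $\OO/\fq$ is an $\mathbb F_p$-algebra generated by $\gamma$. If it had dimension one, then $\OO_p=\Z_p+\fq\OO_p$. As $\Tr\xi_0=0$, this would give $\Tr(\xi_0\OO_p)\subset\Z_p$, although the denominator of $\xi_0$ is nontrivial above $p$. So the dimension is at least two, and $1,\gamma$ are linearly independent in this algebra.

Put $V'=\{y\in V:\Tr\gamma y=0\}$. The group $(\mathcal L\cap V')/(\fa^\vee\cap V')$ embeds in $\mathcal L/\fa^\vee$, which has order $N\fq$. At each prime just considered, the trace identifies the $p$-part of $\mathcal L/\fa^\vee$ with the dual of the $p$-part of $\OO/\fq$, and our subgroup annihilates both $1$ and $\gamma$. Its order is therefore $O(N\fq/Q(\fq)^2)$. Since $\fa^\vee$ is a fixed lattice, we obtain
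\begin{equation}\label{eq:codim2}
 \#\{\xi\in\mathcal L\cap V':|\xi|\ll1\}\ll N\fq/Q(\fq)^2.
\end{equation}

Now consider the map $(\xi_1,\xi_2)\mapsto\xi_1+\gamma\xi_2$ on $\mathcal R^2$. Its image is bounded by~\eqref{eq:ball}. If $\xi_1+\gamma\xi_2=\xi_1'+\gamma\xi_2'$, then taking traces shows that $\xi_2-\xi_2'\in V'$. So each fiber is bounded by~\eqref{eq:codim2}. It follows that $(\#\mathcal R)^2\ll u^{-d}(N\fq)^2/Q(\fq)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put $J(u)=\sum_\fl|\mu(\fl)|(N\fl)^{-\eta}|\Theta_{\fa\fl}(u)|$. By~\eqref{eq:M} it is enough to prove that
\begin{equation}\label{eq:J}
 \int_0^\infty J(u)u^{-d/2}\dd u<\infty.
\end{equation}
For $u\le1$ we have $\sum_{\beta\in\fa_V}|\gh(\beta/u)|\ll u^d$, so $J(u)\ll u^d$ by~\eqref{eq:rho} and~\eqref{eq:Qsum}.

For $u\ge1$ we use~\eqref{eq:Poisson}. An element $\xi$ lies in $(\fa\fl)^\vee$ exactly when its denominator $\fq$ divides $\fl$. Summing first over $\fl$, and then applying Lemma~\ref{lem:count} and~\eqref{eq:Qsum}, we get
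\[
 J(u)\ll u^{d-1}\sum_\fq\frac{|\mu(\fq)|\,\#\mathcal R(\fq,u)}{(N\fq)^{1+\eta}}
 \ll u^{d/2-1}\sum_{N\fq\gg u^d}\frac{|\mu(\fq)|}{Q(\fq)(N\fq)^\eta}\ll u^{d/2-1-d\eta/2}.
\]
This proves~\eqref{eq:J}.
\end{proof}

\subsection{The Euler product of a line}\label{sec:line}

A \emph{line} is a pair $(\theta,\fa)$ with $\theta\in\fa$ and $\Q[\theta]=K$. Let $\beta_0$ be the projection of $\theta$ to $V$, and put $q=Q(\fa)$. The elements of $\fa$ that project to $\beta_0$ are the $n+\theta$ with $n\in q\Z$. For large $n\in q\Z$ define the integral ideal
\[
 \fn(n)=(n+\theta)\fa^{-1}.
\]
Then $\rho(\fl)=\rho_{\beta_0}(\fl)$ is the proportion of these $n$ with $\fl\mid\fn(n)$.

\begin{lemma}\label{lem:Euler}
Let $I$ be a nonempty set of indices, and assume the Riemann Hypothesis for $\zeta_{K_i}$, $i\in I$. For $v=(v_i)_{i\in I}$ with $\Re v_i>0$, put
\[
 D(v)=\sum_{\fl}\mu(\fl)\rho(\fl)\prod_{i\in I}(N\fl_i)^{-v_i},
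\]
where $\fl_i$ is trivial for $i\notin I$. Then $D$ is holomorphic for $\Re v_i>-1/2$, has polynomial growth for $\Re v_i\ge-1/2+\varepsilon$, and vanishes whenever some $v_i=0$. Moreover,
\begin{equation}\label{eq:derivative}
 \Bigl(\prod_{i\in I}\partial_{v_i}\Bigr)D(0)=\prod_p\pi_p\Bigl(1-\frac1p\Bigr)^{-\#I},
\end{equation}
where $\pi_p$ is the proportion of $n\in q\Z$ for which $\prod_{i\in I}N\fn_i(n)$ is prime to $p$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem $D=\prod_pD_p$, and $D_p(0)=\pi_p$ by inclusion--exclusion. For all but finitely many $p$, the ideal $\fa$ is trivial above $p$ and $\OO_p=\Z_p[\theta]$. Then $\OO_p/(n+\theta)$ is a quotient of $\Z_p$. So at most one prime above $p$ divides $\fn(n)$, that prime has degree one, and each prime of degree one occurs with proportion $1/p$. If $K_i$ has $\nu_i(p)$ primes of degree one above $p$, it follows that
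\[
 D_p(v)=1-\sum_{i\in I}\nu_i(p)p^{-1-v_i}.
\]
Hence $D(v)=E(v)\prod_{i\in I}\zeta_{K_i}(1+v_i)^{-1}$, where the Euler product $E$ converges absolutely and is bounded for $\Re v_i\ge-1/2+\varepsilon$. This gives the analytic assertions. The left side of~\eqref{eq:derivative} is $E(0)$ divided by the residues of the $\zeta_{K_i}$ at one. Mertens' theorem for $\Q$ and for the $K_i$ identifies this with the right side.
\end{proof}

\section{The twisted first moment}\label{sec:first}

We prove Theorem~\ref{thm:first}, leaving its last assertion to Section~\ref{sec:weight}. Fix a smooth function $U$ that equals one on $[0,1]$ and vanishes on $[2,\infty)$. Its Mellin transform $\widetilde U$ decays rapidly in vertical strips, and its only pole is a simple one at zero with residue one.

Put $Y=T^{d(1+\varepsilon)}$. If $\tau_\chi/T\in\supp g$, then
\[
 L(s,\chi)=\sum_\fm\chi(\fm)\bN\fm^{-s}U(N\fm/Y)+O_A(T^{-A}).
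\]
To see this, write the sum as the integral of $\widetilde U(w)Y^w\prod_iL(s_i+w,\chi_i)$ and move the contour to $\Re w=-B$, with $B$ large. There the functional equations bound the product by $O((T+|w|)^{dB})$. A factor has a pole only if $\chi_i$ is a power of the norm. By the support of $g$, such a pole has height $\asymp T$, and its residue is negligible.

Let $\fc=\fa\fl$, with $N\fl$ at most a fixed power of $T$. Lemma~\ref{lem:orth} expresses $\av{\chi(\fc)L(s,\chi)}$ as a sum over $\alpha=x+\beta\in\fc$ satisfying
\begin{equation}\label{eq:cone}
 0<|\beta|\le T^{\varepsilon-1}x,\qquad x\ll T^{1+\varepsilon}(N\fl)^{1/d}.
\end{equation}
Here $\fm=\alpha\fc^{-1}$ and $N\alpha_i=x^{d_i}(1+O(T^{\varepsilon-1}))$. Up to a negligible error, we therefore have
\begin{equation}\label{eq:physical}
 \av{\chi(\fc)L(s,\chi)}=\bN\fc^{\,s}\sum_{\alpha}\Bigl(F_\beta(x)+O(T^{2\varepsilon-1}x^{-d/2})\Bigr),
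\end{equation}
where $F_\beta(x)=\gh(T\beta/x)\,x^{-\bd\cdot s}\,U\bigl(x^d/(YN\fc)\bigr)$.

For fixed $\beta\in\fc_V$, the variable $x$ runs over a progression with difference $Q(\fc)\gg1$. Replacing the sum of $F_\beta$ by $Q(\fc)^{-1}\int F_\beta$ costs $O(T^{O(\varepsilon)}(T|\beta|)^{-d/2})$, which bounds the supremum and the total variation of $F_\beta$. The error terms in~\eqref{eq:physical} sum over $x$ to $O(T^{O(\varepsilon)-1}(T|\beta|)^{1-d/2})$. Since $\fc_V\subset\fa_V$, the total error is
\[
 \ll T^{-d/2+O(\varepsilon)}(N\fl)^{1/2}\sum_{\substack{0\ne\beta\in\fa_V\\|\beta|\ll T^{2\varepsilon}(N\fl)^{1/d}}}|\beta|^{1-d/2}\ll T^{-d/2+O(\varepsilon)}N\fl.
\]
By the decay of $\gh$, and since $\gh(0)=0$, we may now drop the first condition in~\eqref{eq:cone}. What remains is
\[
 \bN\fc^{\,s}\int_0^\infty\Theta_\fc(x/T)\,x^{-\bd\cdot s}\,U\Bigl(\frac{x^d}{YN\fc}\Bigr)\dd x.
\]
By~\eqref{eq:support}, the factor $U$ equals one wherever the integrand is nonzero. This proves~\eqref{eq:first}.

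For~\eqref{eq:right}, expand $1/L(z,\chi)$ as an absolutely convergent series. On $N\fl\le T$ we apply~\eqref{eq:first}, with total error $O(T^{2-\sigma-d/2+\varepsilon})$. If $C$ is large, the terms with $N\fl>T^C$ are acceptable by the convexity bound. For $T\le Z\le T^C$ we estimate~\eqref{eq:physical} trivially, noting that each $\alpha$ lies in $\fa\fl$ for $O(T^\varepsilon)$ ideals $\fl$. This gives
\[
 \sum_{Z<N\fl\le2Z}\bigl|\av{\chi(\fa\fl)L(s,\chi)}\bigr|
 \ll T^{O(\varepsilon)}Z^{1/2}\int_0^{T^{1+\varepsilon}Z^{1/d}}\Bigl(\frac xT\Bigr)^{d-1}\frac{\mathrm dx}{x^{d/2}}
 \ll T^{1-d/2+O(\varepsilon)}Z.
\]
Multiplying by $Z^{-\sigma}$ and summing over dyadic $Z\ge T$ again gives $O(T^{2-\sigma-d/2+O(\varepsilon)})$. Finally, Theorem~\ref{thm:conv} with $\eta=1/2$ bounds the part of~\eqref{eq:model} with $N\fl>T$ by $O(T^{1-\sigma}T^{1-d/2})$. This proves~\eqref{eq:right}.

\section{A detector for a line}\label{sec:detector}

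Fix a line $(\theta,\fa)$, with the notation of Section~\ref{sec:line}.

\subsection{The family weight}\label{sec:weight}

Translating $g$ by a vector of the lattice dual to $\fa_V$ does not change the values of $\gh$ on $\fa_V$. This allows us to isolate one line using only characters of full conductor.

\begin{lemma}\label{lem:weight}
For every integer $A\ge1$ there is an admissible $g$ such that $\gh(\beta_0)=1$ and
\begin{equation}\label{eq:flat}
 \sum_{\beta\in\fa_V\setminus\{\beta_0\}}|\gh(\beta/u)|\ll|u-1|^A\qquad(1/2\le u\le2).
\end{equation}
\end{lemma}

\begin{proof}
Choose $h\in C_c^\infty(V)$ of integral one whose translates by $\fa^\vee\cap V$ have constant sum. Then $\widehat h(0)=1$, and $\widehat h$ vanishes on $\fa_V\setminus\{0\}$. Put $\Delta(y)=\prod_{\iota\ne\iota'}(\iota y-\iota'y)$, where $\iota,\iota'$ run over the $d$ homomorphisms $K\to\C$. This polynomial vanishes on $K'_\R$ for every proper subalgebra $K'$, and $\Delta(\beta_0)=\Delta(\theta)\ne0$. For $\xi\in\fa^\vee\cap V$, define $g$ by
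\[
 \gh(y)=e(\Tr\xi y)\,\frac{\Delta(y)}{\Delta(\beta_0)}\,\widehat h(y-\beta_0)^A.
\]
Then $g$ is the translate by $\xi$ of a fixed function in $C_c^\infty(V)$. The norm form is not identically zero on $V$, so the lattice $\fa^\vee\cap V$ contains an invertible element. If $\xi$ is a large multiple of that element, then $g$ is admissible.

By construction $\gh(\beta_0)=1$. For every other $\beta\in\fa_V$, the function $u\mapsto\gh(\beta/u)$ vanishes to order at least $A$ at $u=1$. Its $A$th derivative on $[1/2,2]$ is $O((1+|\beta|)^{-d})$. Taylor's theorem gives~\eqref{eq:flat}.
\end{proof}

Taking $\fa=\OO$ gives a weight with $\Theta_\OO(1)=1$. The Mellin transform of $\Theta_\OO$ then cannot vanish on a whole vertical line. This proves the last assertion of Theorem~\ref{thm:first}.

\subsection{Short windows}\label{sec:windows}

Let $X$ be large, and take $g$ from Lemma~\ref{lem:weight} with $A>2/\varepsilon$. Divide $(X,2X]$ into $\lceil X^\varepsilon\rceil$ equal intervals, and convolve the indicator of each with a smooth bump of integral one and width $X^{1/2+\varepsilon}$. The resulting functions sum to the indicator of $(X,2X]$, except within $O(X^{1/2+\varepsilon})$ of its endpoints.

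Write one of them as $\Phi(x/T)$, where $T$ is the left endpoint of its interval, and put
\[
 \Psi(u)=\Phi(u)/\gh(\beta_0/u).
\]
Both $\Phi$ and $\Psi$ are supported where $|u-1|\ll X^{-\varepsilon}$, and for $j\ge1$ their $j$th derivatives have $L^1$ norm $O_j(X^{(1/2-\varepsilon)(j-1)})$. By partial integration, the Mellin transform of $\Psi$ has $L^1$ norm $O(\log X)$ on the imaginary axis, and its part beyond height $T^{(1-\varepsilon)/2}$ is negligible.

\begin{lemma}\label{lem:detector}
Let $F$ be a function on integral ideals with $F(\fn)\ll X^\varepsilon$ for $N\fn\ll X^d$. Then
\[
 \sum_{n\in q\Z}F(\fn(n))\Phi\Bigl(\frac nT\Bigr)
 =\sum_\fn F(\fn)\,\Psi\Bigl(\frac{N(\fa\fn)^{1/d}}T\Bigr)\av{\chi(\fa\fn)}+O\bigl(X^{1/2+O(\varepsilon)}\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:orth}, the sum on the right runs over $\alpha=x+\beta\in\fa$ with $|\beta|\ll T^\varepsilon$ and $|x/T-1|\ll X^{-\varepsilon}$. There are $O(T^{1+O(\varepsilon)})$ such elements, so the errors in that lemma contribute $O(T^{O(\varepsilon)})$. The terms with $\beta\ne\beta_0$ contribute $O(1)$ by~\eqref{eq:flat}.

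The remaining terms have $\alpha=n+\theta$ with $n\in q\Z$. Both $x$ and $(N\alpha)^{1/d}$ are then $n+O(1)$. Since $\Psi'\ll X^{1/2}$, the coefficient of $F(\fn(n))$ is
\[
 \Psi(n/T)\,\gh(T\beta_0/n)+O(X^{-1/2})=\Phi(n/T)+O(X^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Coefficient extraction}

Call a smooth function $W(\mathbf m,\mathbf l)$ on $(0,\infty)^r\times(0,\infty)^r$ \emph{tame} if it is supported in $[1/2,X^{d+1}]^{2r}$ and each of its derivatives with respect to the $\log m_i$ and $\log l_i$, including the function itself, is $O((\log X)^r)$. Define
\[
 \Lambda_W(\fn)=\sum_{\fm\fl=\fn}\mu(\fl)W(\bN\fm,\bN\fl),\qquad
 S_W(x)=\sum_\fl\mu(\fl)\rho(\fl)W\Bigl(\frac{x^\bd}{\bN(\fa\fl)},\bN\fl\Bigr).
\]
Both are $O(X^\varepsilon)$, by the divisor bound and by~\eqref{eq:rho} and~\eqref{eq:Qsum}, respectively.

For one of the windows above, put
\[
 G(\mathbf m,\mathbf l)=W(\mathbf m,\mathbf l)\,\Psi(u),\qquad u=T^{-1}\Bigl(N\fa\prod_im_il_i\Bigr)^{1/d},
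\]
and let $\widetilde G(s,z)$ be its Mellin transform in all $2r$ variables. Let $\Gamma$ be the contour $\Re s_i=\frac12$, $\Re z_i=\frac12+\eta$, with $0<\eta\le\varepsilon$.

\begin{lemma}\label{lem:Mellin}
Let $W$ be tame. The integral of $|\widetilde G|$ over $\Gamma$ is $O(X^{d/2+O(\varepsilon)})$. The part where some imaginary part exceeds $T^{1/2}$ in absolute value is negligible, even against a polynomial weight. Under GRH for $\XX_K$,
\begin{equation}\label{eq:Mellin}
 \sum_{n\in q\Z}\Lambda_W(\fn(n))\Phi\Bigl(\frac nT\Bigr)
 =\frac1{(2\pi i)^{2r}}\int_\Gamma\widetilde G(s,z)\av{\chi(\fa)\frac{L(s,\chi)}{L(z,\chi)}}\dd s\dd z+O\bigl(X^{1/2+O(\varepsilon)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_0\in C_c^\infty((0,\infty))$ be a fixed function equal to one near $1$. On the support of $W\Psi_0(u)$ we have $\prod_im_i^{1/2}l_i^{1/2+\eta}\ll T^{d/2+d\eta}$, and this support has logarithmic volume $O((\log X)^{2r})$. So on $\Gamma$ the Mellin transform of $W\Psi_0(u)$ is
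\[
 \ll_jX^{d/2+O(\varepsilon)}(1+|s|+|z|)^{-j}\qquad(j\ge0).
\]
Write $G=W\Psi_0(u)\Psi(u)$, and apply Mellin inversion to the last factor on the imaginary axis. This expresses $\widetilde G$ as an integral of vertical translates of the transform just bounded. The first two assertions now follow from Section~\ref{sec:windows}. The same bounds hold on any fixed vertical contour, with another fixed power of $X$.

Apply Lemma~\ref{lem:detector} to $F=\Lambda_W$. By Mellin inversion, the sum over $\fn$ is the integral in~\eqref{eq:Mellin}, taken on $\Re s_i=\Re z_i=2$. For each $\chi$ we move the contour to $\Gamma$. Under GRH, $1/L(z,\chi)$ is holomorphic in the region crossed and grows at most polynomially in $T$ and $|z|$. Any pole of $L(s,\chi)$ has $|\Im s_i|\asymp T$, as in Section~\ref{sec:first}, so its residue is negligible.
\end{proof}

\begin{proposition}\label{prop:line}
Assume GRH for $\XX_K$ and $\mathrm{RC}_K(\omega)$. For tame $W$,
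\[
 \sum_{\substack{X<n\le2X\\ n\in q\Z}}\Lambda_W(\fn(n))=\frac1q\int_X^{2X}S_W(x)\dd x+O\bigl(X^{d/2-(d-1)\omega+\varepsilon}\bigr).
\]
\end{proposition}

\begin{proof}
Truncate~\eqref{eq:Mellin} at height $T^{1/2}$ and insert Hypothesis~\ref{hyp:K}. Its error contributes $O(X^{d/2-(d-1)\omega+O(\varepsilon)})$. This absorbs all errors of size $X^{1/2+O(\varepsilon)}$, because $\omega\le1/2$.

By Theorem~\ref{thm:conv} we may restore the full contour in the main term. By~\eqref{eq:J} we may then interchange the contour integral with the sum in~\eqref{eq:model} and the integral in~\eqref{eq:M}. After the substitution $x=Tu$, Mellin inversion and~\eqref{eq:rho} give
\begin{multline*}
 \sum_\fl\mu(\fl)\int_0^\infty\Theta_{\fa\fl}\Bigl(\frac xT\Bigr)G\Bigl(\frac{x^\bd}{\bN(\fa\fl)},\bN\fl\Bigr)\dd x\\
 =\frac1q\int_0^\infty\Psi\Bigl(\frac xT\Bigr)\sum_{\beta\in\fa_V}\gh\Bigl(\frac{T\beta}x\Bigr)\sum_\fl\mu(\fl)\rho_\beta(\fl)W\Bigl(\frac{x^\bd}{\bN(\fa\fl)},\bN\fl\Bigr)\dd x.
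\end{multline*}
The inner sum is $O(X^\varepsilon)$ uniformly in $\beta$. So by~\eqref{eq:flat} the terms with $\beta\ne\beta_0$ contribute $O(1)$. The term $\beta=\beta_0$ is $q^{-1}\int\Phi(x/T)S_W(x)\dd x$. Sum over the $O(X^\varepsilon)$ windows and rename $\varepsilon$.
\end{proof}

\section{Bateman--Horn and Chowla from Hecke ratios}\label{sec:BH}

\subsection{The line attached to a polynomial}

Choose $\theta_i$ with $f_i(-\theta_i)=0$, and put $K_i=\Q(\theta_i)$ and $\fa_i=\OO_{K_i}+\theta_i\OO_{K_i}$. By Gauss's lemma, $N\fa_i$ is the reciprocal of the leading coefficient of $f_i$. Hence, for large integers $n$,
\[
 \fn_i(n)=(n+\theta_i)\fa_i^{-1}\quad\text{is integral, with}\quad N\fn_i(n)=f_i(n).
\]
Call a prime \emph{bad} if it divides the leading coefficient or the discriminant of some $f_i$. As in the proof of Lemma~\ref{lem:Euler}, above any other prime the ideal $\fn_i(n)$ is a power of a single prime of degree one.

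The $f_i$ are pairwise coprime, so $\theta=(\theta_1,\dots,\theta_r)$ generates $\prod_iK_i\cong\Q[x]/(f)$. If $f$ is monic, then $(\theta,\OO)$ is a line with $Q(\OO)=1$.

In general, given an integer $q\ge1$, we adjoin a factor $K_0=\Q$ with $\fa_0=q\Z$ and with $\theta_0\in q\Z$ chosen so that $f(-\theta_0)\ne0$. Since $\Z\subset\fa_i$ for $i\ge1$, this gives a line in $\Q\times\Q[x]/(f)$ with $Q(\fa)=q$. The extra factor serves only to restrict $n$ to $q\Z$.

Let $w$ be a smooth function on $(0,\infty)$ that vanishes on $(0,1/2]$. In the two cases below we take
\[
 W(\mathbf m,\mathbf l)=\prod_{i=1}^rw(m_i).
\]
If $K_0$ is present, we multiply by a bump function of $l_0$, supported in $(1/2,3/2)$ and equal to one at $1$. This forces $\fl_0$ to be trivial. To make $W$ tame, we also multiply by smooth cutoffs in all the variables, each equal to one on $[1,X^{d+1}/2]$; for $m_1,\dots,m_r$ only the upper cutoff is used. For large $X$ these cutoffs affect neither side of Proposition~\ref{prop:line}.

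With $w^*(v)=\int_0^\infty w(m)m^{-v-1}\dd m$, and with $D$ as in Lemma~\ref{lem:Euler} for $I=\{1,\dots,r\}$, we then have
\begin{align}
 \Lambda_W(\fn(n))&=\prod_{i=1}^r\ \sum_{\fm_i\fl_i=\fn_i(n)}\mu(\fl_i)w(N\fm_i),\label{eq:LW}\\
 S_W(x)&=\frac1{(2\pi i)^r}\int_{\Re v_i=1}D(v)\prod_{i=1}^rw^*(v_i)\Bigl(\frac{x^{d_i}}{N\fa_i}\Bigr)^{v_i}\dd v.\label{eq:SW}
\end{align}

\subsection{Proof of Theorem~\ref{thm:BH}}

Take $q=1$, and choose $w$ with $w(m)=\log m$ for $m\ge1$. The $i$th factor of~\eqref{eq:LW} is the von Mangoldt function of the ideal $\fn_i(n)$. It equals $\Lambda(f_i(n))$ unless $f_i(n)$ is a power of a bad prime, which happens for $O(\log X)$ values of $n\le2X$.

The function $w^*(v)-v^{-2}$ is entire, and $w^*$ decays rapidly in vertical strips. Since $D$ vanishes on $v_i=0$, the integrand of~\eqref{eq:SW} has at most a simple pole there. Move the contours one at a time to $\Re v_i=-1/2+\varepsilon$. By~\eqref{eq:derivative}, in which $\pi_p=1-\nu(p)/p$, the residue in all the variables is $\Sg(f)$. Every other term has at least one variable on its new contour. Therefore
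\[
 S_W(x)=\Sg(f)+O(x^{-1/2+\varepsilon}).
\]
Proposition~\ref{prop:line} and a dyadic summation give the stated formula.

It remains to discard those $n\le X$ for which some $f_i(n)=p^j$ with $j\ge2$. There are $O(X^{1/2+\varepsilon})$ prime powers of size $O(X^d)$ with $j\ge2d$. For each smaller $j$ the polynomial $y^j-f_i(x)$ is irreducible, so the $n$ in question lie in a thin set. A thin subset of $\Q$ contains $O(X^{1/2})$ integers of absolute value at most $X$~\cite[Section~9.7]{Serre}. These terms are absorbed by the error.\qed

\subsection{Proof of Theorem~\ref{thm:Chowla}}

Let $q$ be the product of the squares of the bad primes. It is enough to bound the sum over each residue class modulo $q$. Translating the variable does not change the bad primes, so we may assume that the class is $q\Z$.

If $p^2\mid f_i(0)$ for some $i$ and some bad $p$, then every term vanishes. Otherwise the part of $\fn_i(n)$ above each bad $p$ has norm $1$ or $p$. Then $\mu(f_i(n))=\mu(\fn_i(n))$ for all $i\ge1$ and all large $n\in q\Z$.

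Choose $w$ supported in $(1/2,3/2)$, with $w(1)=1$. Then~\eqref{eq:LW} equals $\prod_i\mu(f_i(n))$. Now $w^*$ is entire, so shifting the contours in~\eqref{eq:SW} gives $S_W(x)\ll x^{-1/2+\varepsilon}$. The theorem follows from Proposition~\ref{prop:line}.\qed

\section{Prime tuples from zeta ratios}\label{sec:tuples}

We prove Theorem~\ref{thm:tuples}. Take $K=\Q^k$, $\fa=\OO$ and $\theta=(h_1,\dots,h_k)$, so that $\fn(n)=(n+h_1,\dots,n+h_k)$. For this algebra GRH is RH, and the rescaling $t=-2\pi\tau$ preserves admissibility. It is enough to estimate the sum over $X<n\le2X$. Put
\[
 R=X^{2/(2k+1)},\qquad H=X/R\ge X^{3/5}.
\]
With $U$ as in Section~\ref{sec:first}, write $\Lambda=\Lambda^\sharp+\Lambda^\flat$, where
\[
 \Lambda^\sharp(n)=-\sum_{ml=n}\mu(l)(\log l)\,U(l/R),\qquad
 \Lambda^\flat(n)=-\sum_{ml=n}\mu(l)(\log l)\bigl(1-U(l/R)\bigr).
\]

\subsection{Short divisors and the main term}

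Given $l_1,\dots,l_k\le2R$, the number of $n\in(X,2X]$ with $l_j\mid n+h_j$ for all $j$ is $\rho(\mathbf l)X+O(1)$. Mellin inversion therefore gives
\[
 \sum_{X<n\le2X}\prod_j\Lambda^\sharp(n+h_j)
 =\frac X{(2\pi i)^k}\int_{\Re v_j=1}\partial_{v_1}\cdots\partial_{v_k}D(v)\prod_j\widetilde U(v_j)R^{v_j}\dd v+O(R^kX^\varepsilon).
\]
Move each contour to $\Re v_j=-1/2+\varepsilon$. By Lemma~\ref{lem:Euler},
\begin{equation}\label{eq:short}
 \sum_{X<n\le2X}\prod_j\Lambda^\sharp(n+h_j)=\Sg(f)X+O\bigl(X^{1+\varepsilon}R^{-1/2}+R^kX^\varepsilon\bigr).
\end{equation}

\subsection{Long divisors and a change of frequency}

By telescoping, $\prod_j\Lambda(n+h_j)-\prod_j\Lambda^\sharp(n+h_j)$ is a sum of $k$ products. In each of them one factor is $\Lambda^\flat$ and every other factor is $\Lambda$ or $\Lambda^\sharp$. After relabeling, suppose that $\Lambda^\flat$ is in the first position.

In $\Lambda^\flat(n+h_1)$ we have $l_1>R$, and so $m_1\ll H$. Insert a smooth dyadic partition of unity in $m_1$. We are left with $O(\log X)$ sums of the form
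\[
 \Sigma=\sum_{X<n\le2X}\Lambda_W(\fn(n)),
\]
where $W$ is tame and is supported on $B/2\le m_1\le2B$ for some $B$ with $1\le B\ll H$.

Let $\lambda=\lceil H/B\rceil$, so that $\lambda B\asymp H$, and put $W'=e(\lambda m_1)W$. Since $\lambda$ is an integer, $W'$ and $W$ agree at integer points. Hence $\Lambda_{W'}=\Lambda_W$.

Fix $w_0\in C_c^\infty((0,\infty))$ equal to one on $[1/2,2]$. By Mellin inversion,
\[
 W'(\mathbf m,\mathbf l)=W(\mathbf m,\mathbf l)\int_\R c(y)m_1^{-iy}\dd y,\qquad
 c(y)=\frac1{2\pi}\int_0^\infty e(\lambda m)w_0(m/B)m^{iy}\,\frac{\mathrm dm}m.
\]
Repeated partial integration gives $c(y)\ll_A(H+|y|)^{-A}$ unless $|y|\asymp H$. By Plancherel's theorem $\|c\|_2\ll1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cost}
 \|c\|_1\ll H^{1/2}.
\end{equation}

Now take one of the windows of Section~\ref{sec:windows}, and form $G$ and $G'$ from $W$ and $W'$. Then
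\[
 \widetilde{G'}(s,z)=\int_\R c(y)\,\widetilde G(s_1-iy,s_2,\dots,s_k,z)\dd y.
\]
By Lemma~\ref{lem:Mellin} and~\eqref{eq:cost}, the integral of $|\widetilde{G'}|$ over $\Gamma$ is $O(H^{1/2}X^{k/2+O(\varepsilon)})$. Up to a negligible part, it is concentrated where $|\Im s_1|\asymp H$ and all the other imaginary parts are at most $T^{1/2}$ in absolute value. Since $H\ge X^{3/5}$, in that region we have
\[
 |\Im(s_1+\dots+s_k)|\asymp H,\qquad \max_j\bigl(|\Im s_j|,|\Im z_j|\bigr)\ll H=X^{1-2/(2k+1)}.
\]
For small $\delta$ and large $X$, this lies in the range of Hypothesis~\ref{hyp:Z}.

As $H$ is smaller than $T$ by a power, the poles of the zeta factors still have negligible residues. So the proof of~\eqref{eq:Mellin} applies with $G'$ in place of $G$, and the left side is unchanged. Hypothesis~\ref{hyp:Z} bounds the normalized average in~\eqref{eq:Mellin} by $O(T^{-(k-1)/2+\varepsilon})$. Summing over the windows, we obtain
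\[
 \Sigma\ll H^{1/2}X^{k/2-(k-1)/2+O(\varepsilon)}=X^{1+O(\varepsilon)}R^{-1/2}.
\]
Together with~\eqref{eq:short}, this gives
\[
 \sum_{X<n\le2X}\prod_j\Lambda(n+h_j)=\Sg(f)X+O\bigl(X^{O(\varepsilon)}(XR^{-1/2}+R^k)\bigr).
\]
Both $XR^{-1/2}$ and $R^k$ equal $X^{1-1/(2k+1)}$. A dyadic summation completes the proof of Theorem~\ref{thm:tuples}.\qed

\end{document}
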